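\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\G}{\Gamma}
\newcommand{\So}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\As}{(-\mathscr A)^s}
\newcommand{\Ps}{\mathfrak P_s^{\mathscr A}}
\newcommand{\Pst}{\mathfrak P_s^{\mathscr A,\star}}
\newcommand{\Ns}{\mathscr N_{2s,1}}
\newcommand{\In}{\mathbf 1_E}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal isoperimetry via superlevel sets]
{An elementary proof of the nonlocal isoperimetric inequalities for
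Kolmogorov-Fokker-Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the isoperimetric inequalities of Garofalo and
Tralli for the fractional powers of Kolmogorov-Fokker-Planck operators. The
earlier proofs invert the fractional power by a Riesz potential. Here we only
integrate its defining formula over a superlevel set, where the integrand
acquires a sign, and apply Fatou's lemma. The same argument shows that the two
nonlocal perimeters introduced by those authors coincide, which they had left
open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Diffusion has been a tool for measuring boundaries since De Giorgi \cite{DG}
defined the perimeter of a set by smoothing its indicator function with the
heat kernel. Ledoux \cite{Led} later showed how to obtain isoperimetric
inequalities from estimates of the heat semigroup. In the nonlocal theory of
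Caffarelli, Roquejoffre and Savin \cite{CRS}, the perimeter of $E\subset\RN$
is replaced by the integral of $|X-Y|^{-N-2s}$ over
$E\times(\RN\setminus E)$, where $0<s<1/2$. This quantity controls
$|E|^{(N-2s)/N}$, see \cite{AL} and \cite{FS}.

In \cite{GT} Garofalo and Tralli extended the latter inequality to the
possibly degenerate operators
\begin{equation}\label{A}
\sA u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle,\qquad X\in\RN,\ N\ge2,
\end{equation}
where $Q=Q^\star\ge0$ and $B$ are constant real matrices. Their standing
hypotheses, which we keep throughout, are
\begin{equation}\label{hyp}
K(t)=\frac1t\int_0^te^{\tau B}Qe^{\tau B^\star}d\tau>0\quad\text{for all }t>0,
\qquad\qquad \tr B\ge0.
\end{equation}
The first is H\"ormander's condition for hypoellipticity \cite{Ho}. The
semigroup of $\sA$ is $P_tf(X)=\int_{\RN}p(X,Y,t)f(Y)dY$, with
\begin{equation}\label{p}
p(X,Y,t)=\frac{c_N}{V(t)}
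\exp\Big(-\frac{\langle K(t)^{-1}(Y-e^{tB}X),Y-e^{tB}X\rangle}{4t}\Big).
\end{equation}
Here $V(t)=\omega_N(\det(tK(t)))^{1/2}$, $c_N=\omega_N(4\pi)^{-N/2}$, and
$\omega_N$ is the volume of the unit ball. For $f$ in the Schwartz class
$\So$, the fractional power of $-\sA$ is defined by Balakrishnan's formula
\cite{B},
\begin{equation}\label{As}
\As f=\int_0^\infty(f-P_tf)\,d\mu(t),\qquad
d\mu(t)=\frac{s}{\G(1-s)}\frac{dt}{t^{1+s}}.
\end{equation}
The \emph{$s$-perimeter} of a measurable set $E$ with $|E|<\infty$ is
\begin{equation}\label{per}
\Ps(E)=\inf\Big\{\liminf_{k\to\infty}\|\As f_k\|_1\ \Big|\
f_k\in\So,\ f_k\to\In\text{ in }L^1\Big\}.
\end{equation}

Our purpose is to give an elementary proof of the following two results, which
are Theorems 1.1 and 1.2 in \cite{GT}.

\begin{theorem}[One volume exponent]\label{T:1}
Assume \eqref{hyp}, and that for some $D,\gamma_D>0$
\begin{equation}\label{vol1}
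V(t)\ge\gamma_D\,t^{D/2}\qquad\text{for all }t>0.
\end{equation}
If $0<s<1/2$, then every measurable set $E$ of finite measure satisfies
\[
\Ps(E)\ge i(s)\,|E|^{\frac{D-2s}D},\qquad
i(s)=\frac1{2\G(1-s)}\Big(\frac{\gamma_D}{2c_N}\Big)^{\frac{2s}D}.
\]
\end{theorem}

Since $K(t)$ stays bounded as $t\to0^+$, \eqref{vol1} forces $D\ge N$. The
model case is Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle$ in
$\R^{2n}$, for which $V(t)=V(1)t^{2n}$ and $D=4n$. For Kramers' operator
$\partial_{vv}-x\partial_v+v\partial_x$, on the other hand, $V(t)$ is of order
$t^2$ near zero and of order $t$ at infinity, so that no single exponent will
do.

\begin{theorem}[Two volume exponents]\label{T:2}
Assume \eqref{hyp}, let $0<s<1/2$, and suppose that for some
$D_0>D_\infty>2s$ and $\gamma>0$
\begin{equation}\label{vol2}
V(t)\ge\gamma\min\{t^{D_0/2},t^{D_\infty/2}\}\qquad\text{for all }t>0.
\end{equation}
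Then every measurable set $E$ of finite measure satisfies
\[
\Ps(E)\ge i(s)\min\Big\{|E|^{\frac{D_0-2s}{D_0}},
|E|^{\frac{D_\infty-2s}{D_\infty}}\Big\},
\]
where now
$i(s)=\frac1{2\G(1-s)}\min_{d\in\{D_0,D_\infty\}}
\big(\frac{\gamma}{2c_N}\big)^{2s/d}$.
\end{theorem}

In \cite{GT} the numbers $D_0$ and $D_\infty$ are the intrinsic dimensions of
the semigroup at zero and at infinity. For that choice $D_\infty\ge2$, see
\cite[Prop.~3.1]{GThls}, and so $D_\infty>2s$ is no restriction.

We know of two earlier proofs. The one in \cite{GT} compares an upper and a
lower bound for $\|P_t\In-\In\|_1$. The upper bound comes from a nonlocal
estimate of Ledoux type, which is derived from the inversion of $\As$ by a
Riesz potential \cite[Theor.~6.3]{GThls}. The proof in \cite{GTnew} starts from
the weak-type Sobolev embedding of \cite{GThls}, which relies on the same
inversion formula and on a maximal theorem. It is formulated for a perimeter
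defined by a Besov seminorm, which is shown there to dominate \eqref{per}.

Our proof does not invert $\As$, and it needs no Ledoux estimate, maximal
function or density theorem. It does not even use the identity
$P_tP_\tau=P_{t+\tau}$. The difficulty in \eqref{per} is that, for an arbitrary
approximation $f_k$ of $\In$, different values of $t$ may cancel in
\eqref{As}, and $\mu$ has infinite mass near $t=0$. We remove the cancellation
by integrating \eqref{As} over the set $\{f_k>1/2\}$, which moves with $k$.
Every $t$ then gives a nonnegative contribution. We may therefore let
$k\to\infty$ by Fatou's lemma and keep only the large times, where the trivial
bound $p\le c_N/V(t)$ is enough.

The argument also computes the perimeter. Following \cite{GT}, we denote by
$B^{2s,1}$ the space of those $f\in L^1$ for which
\begin{equation}\label{besov}
\Ns(f)=\int_0^\infty\int_{\RN}\int_{\RN}p(X,Y,t)\,|f(Y)-f(X)|\,dYdX\,
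\frac{dt}{t^{1+s}}
\end{equation}
is finite. For bounded $E$, a second perimeter is defined in \cite{GT} by
$\Pst(E)=\lim_{\tau\to0^+}\|\As P_\tau\In\|_1$. Whether it equals $\Ps(E)$ is
settled there for $\sA=\Delta$ and left open in general, see
\cite[Remark 4.6]{GT}.

\begin{theorem}[Equality of the perimeters]\label{T:3}
Assume \eqref{hyp} and let $0<s<1/2$. For every measurable set $E$ of finite
measure one has, in $[0,\infty]$,
\[
\Ps(E)=\frac s{\G(1-s)}\,\Ns(\In).
\]
If $E$ is bounded, then also $\Ps(E)=\Pst(E)$.
\end{theorem}

Finally, we recover the embeddings in \cite[Theors.~1.3 and 7.6]{GT}.

\begin{theorem}\label{T:4}
Under the hypotheses of Theorem \ref{T:1}, every $f\in B^{2s,1}$ satisfies
\[
\|f\|_{\frac D{D-2s}}\le\frac s{i(s)\G(1-s)}\,\Ns(f).
\]
Under those of Theorem \ref{T:2}, the same bound holds for the norm of $f$ in
$L^{\frac{D_0}{D_0-2s}}+L^{\frac{D_\infty}{D_\infty-2s}}$. In either case,
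$i(s)$ may be any positive constant for which the corresponding isoperimetric
inequality is true.
\end{theorem}

The paper is arranged as follows. Section \ref{S:prelim} records what we need
from formula \eqref{p}. Sections \ref{S:key} and \ref{S:main} contain the whole
proof of Theorems \ref{T:1} and \ref{T:2}. Theorems \ref{T:3} and \ref{T:4} are
proved in Sections \ref{S:per} and \ref{S:app}.

We close with the sources of the ideas we use. Lemma \ref{L:sign} is an
instance of the classical principle that doubly (sub)stochastic operators
decrease the order of Hardy, Littlewood and P\'olya \cite{HLP}. Inequalities of
this kind are basic in the $L^1$ theory of Brezis and Strauss \cite{BS}.
Integrating an equation over superlevel sets is familiar from Talenti
\cite{Ta}. Bounding a nonlocal perimeter from below by its long-range part is
the idea behind a lemma of Savin and Valdinoci \cite{SV}, see also
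\cite[Sec.~6]{DPV}, and the quantity $\int_EP_t\In$ is central in \cite{Led}
and \cite{GT}. What appears to be new is Proposition \ref{P:key}, which brings
these devices to bear on the relaxed functional \eqref{per}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Function spaces are taken over $\RN$ with Lebesgue measure, and $\|\cdot\|_q$
is the norm of $L^q$. All functions are real-valued. This does not affect
\eqref{per}, since taking the real part of $f_k$ increases neither
$\|f_k-\In\|_1$ nor $\|\As f_k\|_1$.

\subsection{The semigroup}
By \eqref{p} we have $p(X,Y,t)=G_t(Y-e^{tB}X)$, where $G_t$ is the centred
Gaussian probability density with covariance $2tK(t)$. Since
$\det e^{tB}=e^{t\tr B}\ge1$, it follows that
\begin{equation}\label{three}
\begin{gathered}
0<p(X,Y,t)\le\frac{c_N}{V(t)},\qquad \int_{\RN}p(X,Y,t)\,dY=1,\\
\int_{\RN}p(X,Y,t)\,dX=e^{-t\tr B}\le1.
\end{gathered}
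\end{equation}
In particular, $P_t$ preserves order, fixes the constants, and is a contraction
of $L^1$.

\subsection{The fractional powers}
We recall why \eqref{per} makes sense. One has $P_tf(X)=(G_t*f)(e^{tB}X)$, and
the Fourier transform of $G_t$ is $e^{-\langle tK(t)\xi,\xi\rangle}$. The
matrix $tK(t)$ is nonnegative, is smooth in $t\ge0$, and vanishes at $t=0$.
Hence, for $f\in\So$, the map $t\mapsto P_tf$ is a $C^1$ curve from
$[0,\infty)$ to $\So$ that starts at $f$. Together with the contraction
property, this gives $\|f-P_tf\|_1\le C_f\min\{t,1\}$, and so
\begin{equation}\label{abs}
\int_0^\infty\|f-P_tf\|_1\,d\mu(t)<\infty,\qquad f\in\So.
\end{equation}
Thus $\As f\in L^1$, and Fubini's theorem applies when \eqref{As} is integrated
over a measurable set.

\section{A key estimate on superlevel sets}\label{S:key}

We first note that $P_t$ cannot increase the integral of a function over one of
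its own superlevel sets.

\begin{lemma}\label{L:sign}
Let $f\in L^1$ and $F=\{f>1/2\}$. Then $\int_F(f-P_tf)\,dX\ge0$ for every
$t>0$.
\end{lemma}

\begin{proof}
The set $F$ has finite measure, and $g=\max\{f-\frac12,0\}$ belongs to $L^1$.
From $f\le g+\frac12$ we get $P_tf\le P_tg+\frac12$. Since $P_tg\ge0$,
\[
\int_FP_tf\,dX\le\|P_tg\|_1+\frac{|F|}2\le\|g\|_1+\frac{|F|}2=\int_Ff\,dX.
\qedhere
\]
\end{proof}

For a measurable set $E$ with $|E|<\infty$ we let
\[
h_E(t)=\int_E(1-P_t\In)\,dX\ge0.
\]

\begin{proposition}\label{P:key}
One has $\displaystyle\Ps(E)\ge\int_0^\infty h_E(t)\,d\mu(t)$.
\end{proposition}

\begin{proof}
Let $f_k\in\So$ converge to $\In$ in $L^1$, and set
\begin{equation}\label{hk}
F_k=\{f_k>1/2\},\qquad h_k(t)=\int_{F_k}(f_k-P_tf_k)\,dX.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{test}
\|\As f_k\|_1\ge\int_{F_k}\As f_k\,dX=\int_0^\infty h_k(t)\,d\mu(t).
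\end{equation}
On the symmetric difference $F_k\triangle E$ we have $|f_k-\In|\ge1/2$, and
therefore $|F_k\triangle E|\to0$. For fixed $t$ we also have
$f_k-P_tf_k\to\In-P_t\In$ in $L^1$. It follows that $h_k(t)\to h_E(t)$. Since
$h_k\ge0$ by Lemma \ref{L:sign}, Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{k\to\infty}\int_0^\infty h_k\,d\mu\ge\int_0^\infty h_E\,d\mu.
\end{equation}
Combine \eqref{test} with \eqref{fatou}, and take the infimum over all
sequences $\{f_k\}$.
\end{proof}

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:main}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
We may assume $|E|>0$. Suppose that $T>0$ is such that $V(t)\ge2c_N|E|$ for all
$t\ge T$. For these $t$ we have $P_t\In\le c_N|E|/V(t)\le1/2$ by \eqref{three},
and so $h_E(t)\ge|E|/2$. Proposition \ref{P:key} gives
\begin{equation}\label{final}
\Ps(E)\ge\frac{|E|}2\,\mu\big((T,\infty)\big)=\frac{|E|\,T^{-s}}{2\G(1-s)}.
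\end{equation}
Under \eqref{vol1} we can take $T=(2c_N|E|/\gamma_D)^{2/D}$, and \eqref{final}
is Theorem \ref{T:1}. Under \eqref{vol2} we can take
$T=\max_{d\in\{D_0,D_\infty\}}(2c_N|E|/\gamma)^{2/d}$. Then
\[
|E|\,T^{-s}=\min_{d\in\{D_0,D_\infty\}}
\Big(\frac\gamma{2c_N}\Big)^{\frac{2s}d}|E|^{\frac{d-2s}d},
\]
and \eqref{final} implies Theorem \ref{T:2}.
\end{proof}

\begin{remark}
The Gaussian form of $p$ played no role in Sections \ref{S:key} and
\ref{S:main}. The estimate \eqref{final} holds for any jointly measurable
kernel $0\le p\le c_N/V(t)$ such that $\int p\,dY=1$, $\int p\,dX\le1$, and
\eqref{abs} is satisfied.
\end{remark}

\section{Comparison of the nonlocal perimeters}\label{S:per}

In this section we use two further standard facts: the semigroup law
$P_tP_\tau=P_{t+\tau}$, and the convergence $P_tu\to u$ in $L^1$ as $t\to0^+$
for $u\in L^1$. Only the first step below is new. The other two are known, see
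\cite[Sec.~4]{GT} and \cite[Sec.~2.2]{GTnew}, and we include short proofs for
completeness.

\begin{proof}[Proof of Theorem \ref{T:3}]
For fixed $X$, the difference $\In(X)-\In(Y)$ does not change sign as $Y$
varies. Hence $\int p(X,Y,t)|\In(X)-\In(Y)|\,dY=|\In(X)-P_t\In(X)|$, and
\[
J:=\int_0^\infty\|\In-P_t\In\|_1\,d\mu(t)=\frac s{\G(1-s)}\,\Ns(\In).
\]

\smallskip\noindent\emph{Step I: $\Ps(E)\ge J$.}
We repeat the proof of Proposition \ref{P:key}, this time keeping the
complement of $F_k$. For $u\in L^1$ and any measurable set $F$,
\begin{equation}\label{split}
\|u\|_1\ge2\int_Fu\,dX-\int_{\RN}u\,dX,
\end{equation}
with equality if $u\ge0$ on $F$ and $u\le0$ elsewhere. Let
$m(t)=1-e^{-t\tr B}$, and note that $\beta=\int_0^\infty m\,d\mu$ is finite. By
\eqref{three} we have $\int(u-P_tu)\,dX=m(t)\int u\,dX$. The case of equality
in \eqref{split} thus gives
\[
\|\In-P_t\In\|_1=2h_E(t)-m(t)|E|,\qquad\text{whence}\qquad
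J=2\int_0^\infty h_E\,d\mu-\beta|E|.
\]
Now let $f_k\in\So$ converge to $\In$ in $L^1$, and let $F_k,h_k$ be as in
\eqref{hk}. Applying \eqref{split} with $u=\As f_k$ and $F=F_k$, we find
\[
\|\As f_k\|_1\ge2\int_0^\infty h_k\,d\mu-\beta\int_{\RN}f_k\,dX.
\]
By \eqref{fatou}, the lower limit of the right-hand side is at least $J$.

\smallskip\noindent\emph{Step II: $\Ps(E)\le J$.}
The averages $M_\ve=\ve^{-1}\int_0^\ve P_\tau\,d\tau$ map $\So$ into itself.
They are contractions of $L^1$ that commute with $P_t$ and tend strongly to the
identity as $\ve\to0^+$. The formula
\[
(I-P_t)M_\ve=\frac1\ve\Big(\int_0^tP_\tau\,d\tau
-\int_\ve^{\ve+t}P_\tau\,d\tau\Big)
\]
shows that the norm of $(I-P_t)M_\ve$ on $L^1$ is at most $2\min\{1,t/\ve\}$.
Choose $g_k\in\So$ with $\|g_k-\In\|_1\le1/k$, and let $f_k=M_{1/k}\,g_k$. Then
$f_k\in\So$ and $f_k\to\In$ in $L^1$. Writing $g_k=\In+(g_k-\In)$, we obtain
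\[
\|f_k-P_tf_k\|_1\le\|\In-P_t\In\|_1+\frac2k\min\{1,kt\}.
\]
Integration against $\mu$ gives $\|\As f_k\|_1\le J+2k^{s-1}/\G(2-s)$, and the
claim follows.

\smallskip\noindent\emph{Step III: bounded sets.}
If $E$ is bounded, then $G_\tau*\In\in\So$, and therefore $P_\tau\In\in\So$.
Moreover,
\[
\|\As P_\tau\In\|_1\le\int_0^\infty\|P_\tau(\In-P_t\In)\|_1\,d\mu(t)\le J.
\]
Since $P_\tau\In\to\In$ in $L^1$, definition \eqref{per} gives
$\liminf_{\tau\to0^+}\|\As P_\tau\In\|_1\ge\Ps(E)=J$. Hence $\Pst(E)=J$.
\end{proof}

\section{Applications: the Besov embeddings}\label{S:app}

As in \cite[Sec.~7]{GT}, we pass from sets to functions by the classical coarea
argument.

\begin{proof}[Proof of Theorem \ref{T:4}]
Let $f\in B^{2s,1}$. For $\sigma>0$ the set $E_\sigma=\{|f|>\sigma\}$ has finite
measure. We have $|f|=\int_0^\infty\mathbf 1_{E_\sigma}d\sigma$ and
\[
\int_0^\infty|\mathbf 1_{E_\sigma}(X)-\mathbf 1_{E_\sigma}(Y)|\,d\sigma
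=\big||f(X)|-|f(Y)|\big|\le|f(X)-f(Y)|.
\]
Theorem \ref{T:3} and Tonelli's theorem thus give
\begin{equation}\label{coarea}
\int_0^\infty\Ps(E_\sigma)\,d\sigma\le\frac s{\G(1-s)}\,\Ns(f).
\end{equation}
Under \eqref{vol1}, let $q=D/(D-2s)>1$. By Minkowski's integral inequality and
Theorem \ref{T:1},
\[
\|f\|_q\le\int_0^\infty|E_\sigma|^{1/q}d\sigma
\le\frac1{i(s)}\int_0^\infty\Ps(E_\sigma)\,d\sigma,
\]
and we conclude by \eqref{coarea}.

Under \eqref{vol2}, let $q_j=D_j/(D_j-2s)$ for $j\in\{0,\infty\}$, so that
$1<q_0<q_\infty$. Let $I_0=\{\sigma>0\mid|E_\sigma|\le1\}$ and
$I_\infty=(0,\infty)\setminus I_0$. Then $f=u_0+u_\infty$, where
$u_j=(\operatorname{sgn}f)\int_{I_j}\mathbf 1_{E_\sigma}d\sigma$. For
$\sigma\in I_j$, the smaller of $|E_\sigma|^{1/q_0}$ and
$|E_\sigma|^{1/q_\infty}$ is $|E_\sigma|^{1/q_j}$. By Minkowski's inequality and
Theorem \ref{T:2},
\begin{align*}
\|u_0\|_{q_0}+\|u_\infty\|_{q_\infty}
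&\le\int_0^\infty\min\{|E_\sigma|^{1/q_0},|E_\sigma|^{1/q_\infty}\}\,d\sigma\\
&\le\frac1{i(s)}\int_0^\infty\Ps(E_\sigma)\,d\sigma.
\end{align*}
The norm of $f$ in $L^{q_0}+L^{q_\infty}$ is the infimum of the left-hand side
over all decompositions of $f$, so \eqref{coarea} completes the proof.
\end{proof}

\end{document}
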